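# Snarks are only polylogarithmically bad

Claude

*Autonomous unpublished manuscript*

## Abstract

Seymour conjectured in 1979 that every even edge weighting of a graph satisfying the cut condition is a sum of circuits. The recently proved Cycle Double Cover Theorem is the case of constant weights. The conjecture implies that every Eulerian weighting of a bridgeless graph satisfying the cut condition becomes a sum of circuits after adding 2 to each edge. We prove this statement with 2 replaced by $O(\log^3 m)$, where $m$ is the number of edges. The bound does not depend on the weights.

The main step is a rounding theorem: every point in the $t$-th dilate of a $T$-join polytope is within $O(\log^3 m)$, on each edge, of a sum of $t$ $T$-joins. This also gives an additive form of Seymour's conjecture on packing $T$-joins. Finally, for every bridgeless cubic graph $G$ of order $n$ and every $k$, we show that $kG$ contains $3k-O(\log n)$ disjoint perfect matchings and is covered by $3k+O(\log n)$ perfect matchings. The exact conjectures remain open.

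## 1. Motivation

Several central problems on snarks ask for an integral decomposition where a fractional one is known to exist. Máčajová, Mazzuoccolo, Mkrtchyan and Zerafa [13] measure the distance between the two by asking how much must be added to a cubic graph to make it Class I. One of their parameters counts copies of a single perfect matching $M$, and they call a graph *frumious* if no number of copies of any $M$ suffices. They also record Steffen's question of how many 2-factors must be added.

The first of these questions concerns sums of circuits. A *weighting* of $G$ is a map $w:E(G)\to\mathbb Z_{\ge0}$. It is *Eulerian* if its sum at every vertex is even. It is *admissible* if $w(e)\le w(D-e)$ for every edge-cut $D$ and every $e\in D$. A *faithful cover* of $w$ is a list of cycles containing each edge $e$ exactly $w(e)$ times. By [13], a bridgeless cubic graph is frumious precisely when none of the weightings $\mathbf 1+\chi^M$ has a faithful cover.

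Seymour [19] proved that every admissible weighting is a non-negative real combination of circuits, and proposed the following.

**Conjecture 1.1 (Seymour).** Every admissible weighting with even values has a faithful cover.

Alspach, Goddyn and Zhang [2] proved that, in graphs without a Petersen minor, all admissible Eulerian weightings have faithful covers. The case $w=2\cdot\mathbf 1$ of Conjecture 1.1 was proved by OpenAI in 2026 (see [15]). In the spirit of [13], we ask how much has to be added in general.

**Definition 1.2.** For a bridgeless graph $G$, let $a(G)$ be the least even integer $c\ge0$ such that $w+c\mathbf 1$ has a faithful cover for every admissible Eulerian weighting $w$ of $G$.

Conjecture 1.1 implies $a(G)\le2$. Indeed, the edges of odd weight form a cycle $Z$, and $w+2\cdot\mathbf 1-\chi^Z$ is even and admissible.

The second question concerns packing $T$-joins. Edmonds and Johnson [9] proved that if every $T$-cut has capacity at least $\tau$, then there is a fractional packing of $T$-joins of value $\tau$. Seymour conjectured that, for integral capacities, an optimal packing can be chosen quarter-integral (see [1]). Abdi, Cornuéjols and Palion [1] proved that it can be chosen dyadic. DeVos and Seymour [7] found integral packings of value $\lfloor\tau/3\rfloor$. Rounding capacities up to multiples of 4 shows that the conjecture would give an integral packing of the full value $\tau$ which exceeds each capacity by at most 3.

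**Definition 1.3.** Let $b(G)$ be the least real number with the following property. For every $T\subseteq V(G)$, every convex combination $x$ of $T$-joins and every positive integer $t$, there are $T$-joins $J_1,\dots,J_t$ such that
$$\|\chi^{J_1}+\dots+\chi^{J_t}-tx\|_\infty\le b(G).$$

For a graph with $m$ edges, Carathéodory's theorem gives $b(G)=O(m)$. Randomised rounding [17] improves this to $O(\sqrt{m\log m})$. Our main results are
$$b(G)=O(\log^3m)\qquad\text{and}\qquad a(G)=O(\log^3m).$$
They may be compared with the Goldberg–Seymour Theorem [5], which bounds by 1 the gap between the chromatic index and its fractional relaxation. That theorem does not require the colour classes to be perfect matchings or $T$-joins.

In Section 3 we bound $b(G)$ and deduce the packing result. In Section 4 we remove the rounding error exactly and bound $a(G)$. In Section 5 we prove a logarithmic bound for perfect matchings in $kG$ and apply it to Steffen's question.

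## 2. Notation and definitions

Graphs are finite and may have parallel edges. Throughout, $G$ has $n$ vertices and $m\ge2$ edges, and the constants implicit in $O(\cdot)$ are absolute. We write $\chi^S$ for the characteristic vector of $S\subseteq E(G)$, and $\partial U$ for the edge-cut determined by $U\subseteq V(G)$. A *bond* is a minimal non-empty edge-cut. The multigraph $kG$ is obtained by replacing each edge with $k$ parallel edges.

A *$T$-join* is an edge set whose vertices of odd degree are exactly those of $T$. A *cycle* is an $\emptyset$-join, that is, an edge-disjoint union of circuits. A *$T$-cut* is a cut $\partial U$ with $|U\cap T|$ odd. Lists may contain repetitions.

We identify a $T$-join $J$ with the vector $(\chi^J,1)$ in $\mathbb R^{E(G)}\times\mathbb R$. The last coordinate of a vector $(y,t)$ in this space is its *height*. The $2m$ linear forms $y_e$ and $t-y_e$ are called *literals*. On a $T$-join each literal takes the value 1 (*true*) or 0 (*false*).

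Let $D=\partial U$ be a bond, and let $F\subseteq D$ with $|U\cap T|+|F|$ odd. The set of literals
$$K=\{y_e:e\in D\setminus F\}\cup\{t-y_e:e\in F\}$$
is a *clause*. Its *slack* is the linear form
$$s_K=\sum_{\ell\in K}\ell-t.$$
Since $|J\cap D|\equiv|U\cap T|\pmod 2$, every $T$-join makes an odd number of literals of $K$ true.

**Theorem 2.1 (Edmonds and Johnson [9]; see [18, Chapter 29]).** Let $G$ be connected and $|T|$ even. A vector is a non-negative combination of $T$-joins if and only if all literals and all slacks are non-negative on it.

This is usually stated at height 1 and for all cuts. Bonds suffice: a cut is a disjoint union of bonds, and one of them inherits the parity condition.

An *$r$-graph* is an $r$-regular graph in which $|\partial U|\ge r$ whenever $|U|$ is odd. We call such cuts $\partial U$ *odd*. The 3-graphs are the bridgeless cubic graphs.

**Theorem 2.2 (Edmonds [8]).** A non-negative vector on $E(G)$ is a convex combination of perfect matchings if and only if it sums to 1 at each vertex and to at least 1 on each odd cut.

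**Theorem 2.3 (OpenAI; see [15, Theorem 18]).** Every bridgeless graph has a list of eight cycles, possibly empty, containing each edge exactly twice.

## 3. The parameter $b(G)$

We round in stages, as Karmarkar and Karp [12] do for bin packing. Each stage removes a random integral part, of about half the current height. The remainder may violate some inequalities of Theorem 2.1. We shall show that a clause $K$ is violated by only $O(|K|\log^2m)$, so that adding $O(\log^2m)$ to every edge repairs all violations at once.

A direct union bound over the clauses is not enough for this, because a single $T$-join can contribute as much as $|K|-1$ to $s_K$. We first express the slack as a non-negative combination of functions with values in $\{0,1\}$.

For a non-empty set $A$ of literals, let $\mathcal J_A$ be the family of $T$-joins that make at least $\min\{2,|A|\}$ literals of $A$ true. For $2\le j\le d$, put
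$$\omega_{d,j}=\int_0^1p^{j-2}(1-p)^{d-j}\,dp.$$
These numbers are the merger rates of the Bolthausen–Sznitman coalescent, and the sums computed below are familiar in that setting (see [16]).

**Lemma 3.1.** Let $K$ be a clause of size $d\ge2$. For every $T$-join $J$,
$$s_K(J)=\sum_{\substack{A\subseteq K,\ |A|\ge2\\ J\in\mathcal J_A}}\omega_{d,|A|}.$$
Moreover,
$$\sum_{A\subseteq K,\ |A|\ge2}|A|\,\omega_{d,|A|}\le d(1+\ln d).$$

*Proof.* Let $K_p$ contain each literal of $K$ independently with probability $p$. Suppose that $J$ makes $h$ literals of $K$ true. Then $h\ge1$ and $s_K(J)=h-1$.

The first sum is the integral over $[0,1]$ of $p^{-2}$ times the probability that $K_p$ contains at least two true literals. Order the true literals, and split this event according to the position $i$ of the second one selected. The sum becomes
$$\sum_{i=2}^{h}\int_0^1(i-1)(1-p)^{i-2}\,dp=h-1.$$

Similarly, the second sum is the integral of $p^{-2}\big(\mathbb E|K_p|-\Pr(|K_p|=1)\big)$. It therefore equals
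$$d\int_0^1\frac{1-(1-p)^{d-1}}{p}\,dp=d\sum_{i=1}^{d-1}\frac1i\le d(1+\ln d).\qquad\square$$

For the next lemma, let $G$ be connected and $|T|$ even. Let $\mathcal C$ be the cone generated by the $T$-joins, and let $u\in\mathcal C$ be the average of all $T$-joins. Then $u$ has height 1. Also $u_e=1/2$ whenever $e$ is not a bridge, since taking the symmetric difference with a circuit through $e$ permutes the $T$-joins. Put
$$L=\log_2(16m),\qquad \beta=\lceil 6L(1+\ln m)\rceil.$$

**Lemma 3.2.** Let $v\in\mathcal C$ have height $t\ge16$. There is a list $\mathcal L$ of at least $t/4$ $T$-joins such that
$$v-\sum_{J\in\mathcal L}J+\beta u\in\mathcal C.$$

*Proof.* Write $v=\sum_J\lambda_JJ$ with $\lambda_J\ge0$, so that $\sum_J\lambda_J=t$. Let the $X_J$ be independent Poisson variables with means $\lambda_J/2$. For a family $\mathcal A$ of $T$-joins, write $X(\mathcal A)$ and $\lambda(\mathcal A)$ for the sums over $\mathcal A$.

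**Claim.** With positive probability,
$$\frac t4\le\sum_JX_J\le\frac{3t}4, \tag{1}$$
and, for every non-empty set $A$ of literals,
$$X(\mathcal J_A)\le\lambda(\mathcal J_A)+|A|L. \tag{2}$$

*Proof of Claim.* The variable $\sum_JX_J$ has mean and variance $t/2$. By Chebyshev's inequality, (1) fails with probability at most $8/t\le1/2$.

For any family $\mathcal A$ we have
$$\mathbb E\,2^{X(\mathcal A)}=e^{\lambda(\mathcal A)/2}\le2^{\lambda(\mathcal A)}.$$
By Markov's inequality, (2) fails for a given $A$ with probability at most $(16m)^{-|A|}$. There are at most $(2m)^j$ sets of $j$ literals. Hence (2) fails for some $A$ with probability at most $\sum_{j\ge1}8^{-j}=1/7$. This proves the claim.

Fix an outcome satisfying (1) and (2), and let $\mathcal L$ contain $X_J$ copies of each $J$. Put
$$v'=\sum_J(\lambda_J-X_J)J+\beta u.$$
By (1), $v'$ has positive height. We check the inequalities of Theorem 2.1, noting that $v'$ lies in the linear span of the $T$-joins.

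*Literals.* A bridge belongs to all $T$-joins or to none. Its two literals therefore take on $v'$ the value 0 and the height of $v'$. If $\ell$ is a literal of any other edge, then (2) with $A=\{\ell\}$ gives
$$\ell(v')\ge-L+\beta/2\ge0.$$

*Clauses of size at most two.* Every $T$-join makes exactly one literal of such a clause true. Its slack thus vanishes on all $T$-joins, and hence on $v'$.

*Clauses of size $d\ge3$.* The underlying bond contains no bridge, so $s_K(u)=d/2-1\ge d/6$. By Lemma 3.1 and (2),
$$
\begin{aligned}
s_K(v')&=\sum_{A\subseteq K,\ |A|\ge2}\omega_{d,|A|}\big(\lambda(\mathcal J_A)-X(\mathcal J_A)\big)+\beta s_K(u)\\
&\ge-Ld(1+\ln d)+\beta d/6\ \ge\ 0.
\end{aligned}
$$
Therefore $v'\in\mathcal C$. $\square$

**Theorem 3.3.** Every graph $G$ satisfies $b(G)=O(\log^3m)$.

*Proof.* We may assume that $G$ is connected, since lists of the same length in different components can be united term by term. Let $T$, $x$ and $t$ be as in Definition 1.3, and put $v=(tx,t)$.

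By Carathéodory's theorem, $v$ is a non-negative combination of at most $m+1$ $T$-joins. Start a list $\mathcal L$ by taking each of them as many times as the integer part of its coefficient. The remainder $v_0\in\mathcal C$ has height $t_0\le m+1$.

As long as $v_i$ has height $t_i\ge8\beta$, apply Lemma 3.2 to $v_i$. Append the resulting $T$-joins to $\mathcal L$, and call the new vector $v_{i+1}$. Then
$$t_{i+1}\le\tfrac34t_i+\beta\le\tfrac78t_i.$$
The process stops after $q\le8\ln(m+1)$ stages, with $t_q<8\beta$ and
$$\sum_{J\in\mathcal L}J=v+q\beta u-v_q.$$

All coordinates of $u$ lie in $[0,1]$, and all coordinates of $v_q$ lie in $[0,8\beta]$. So the sum of $\mathcal L$ differs from $v$ by at most $(q+8)\beta$ in each coordinate, including the height. Adding or deleting at most $(q+8)\beta$ $T$-joins gives a list of length exactly $t$. Consequently,
$$b(G)\le2\big(8\ln(m+1)+8\big)\beta=O(\log^3m).\qquad\square$$

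**Corollary 3.4.** Let $G$ be connected, let $T\ne\emptyset$ have even size, and let $y$ be a non-negative capacity function under which every $T$-cut has capacity at least $\tau>0$. Then there are $\lceil\tau\rceil$ $T$-joins such that each edge $e$ lies in at most $y(e)+O(\log^3m)$ of them.

*Proof.* By the fractional packing theorem of Edmonds and Johnson quoted in Section 1, some convex combination $x$ of $T$-joins satisfies $\tau x\le y$. Then $\lceil\tau\rceil x\le y+\mathbf 1$. Apply Theorem 3.3 with $t=\lceil\tau\rceil$. $\square$

## 4. The parameter $a(G)$

Theorem 3.3 gives cycles that cover every edge almost the prescribed number of times. To correct the error, we use a partition due to DeVos, Johnson and Seymour [6]. It builds on Jaeger's use of three spanning trees [10]. We include a proof for completeness. Loops are allowed in the next two lemmas.

**Lemma 4.1 ([6]).** The edges of a 3-edge-connected graph $G$ can be partitioned into sets $S_1,\dots,S_9$, possibly empty, such that every $G-S_i$ is connected and bridgeless.

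*Proof.* The graph $2G$ is 6-edge-connected. By the theorem of Tutte and Nash-Williams it has three edge-disjoint spanning trees. Thus $G$ has three spanning trees with no edge common to all of them. It suffices to 3-colour the edges outside a given spanning tree $B$ so that deleting any one colour leaves a bridgeless graph. The nine colour classes then cover $E(G)$, and we make them disjoint by passing to subsets.

Root $B$. For $f\notin B$, let $P_f$ be the path in $B$ between the ends of $f$. Its *top* is its vertex nearest the root, which splits $P_f$ into two descending branches. Colour the edges $f$ in order of non-decreasing depth of their tops. At a given moment, call a tree edge *monochromatic* if it lies on the path of some coloured edge, and all such coloured edges have the same colour.

Suppose that $f$ is to be coloured, and that $g$ lies above $h$ on a branch of $P_f$. By the chosen order, the path of any coloured edge that contains $h$ also contains $g$. Hence all monochromatic edges on one branch have the same colour. Give $f$ a colour that occurs on no monochromatic edge of its two branches.

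By 3-edge-connectivity, each tree edge lies on at least two paths $P_f$. The first two of the corresponding edges $f$ receive different colours. So the tree edge still lies on a circuit after any one colour is deleted, and so does every remaining edge outside $B$. $\square$

**Lemma 4.2.** Let $G$ be bridgeless and $q$ a positive integer. Let $z:E(G)\to\{-q,\dots,q\}$ satisfy $z(e)=z(f)$ whenever $\{e,f\}$ is an edge-cut. Then $34q\mathbf 1+2z$ has a faithful cover by at most $144q$ cycles.

*Proof.* We use induction on the number of edges. Suppose that $\{e,f\}$ is an edge-cut. The hypotheses pass to $G/e$. Every cycle of $G/e$ extends to a cycle of $G$, which contains $e$ exactly when it contains $f$. A cover for $G/e$ therefore gives one for $G$.

Components can be treated separately, so we may now assume that $G$ is 3-edge-connected. Take $S_1,\dots,S_9$ from Lemma 4.1. For $1\le i\le9$ and $1\le j\le2q$, let
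$$G_{ij}=G-\{e\in S_i:\ q-z(e)\ge j\}.$$
Each $G_{ij}$ contains $G-S_i$, and is therefore bridgeless. An edge $e$ is missing from exactly $q-z(e)$ of these $18q$ graphs, so it belongs to $17q+z(e)$ of them. Apply Theorem 2.3 to each $G_{ij}$ and concatenate the lists. $\square$

**Theorem 4.3.** Let $G$ be bridgeless, and let $c\ge17b(G)+51$ be an even integer. For every admissible Eulerian weighting $w$ with maximum value $W$, the weighting $w+c\mathbf 1$ has a faithful cover by at most $\lceil3W/2\rceil+5c$ cycles. In particular,
$$a(G)=O(\log^3m).$$

*Proof.* If $W=0$, take $c/2$ copies of the list in Theorem 2.3. Otherwise, put $t=\lceil3W/2\rceil$ and $x=w/t$, so that $0\le x\le2/3$.

We claim that $x$ is a convex combination of cycles. By Theorem 2.1, applied to each component with $T=\emptyset$, we need
$$x(D\setminus F)+\sum_{e\in F}(1-x_e)\ge1$$
for every bond $D$ and every $F\subseteq D$ of odd size. For $|F|=1$ this is admissibility. For $|F|\ge3$ it follows from $x\le2/3$.

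By the definition of $b(G)$, there are cycles $Z_1,\dots,Z_t$ such that
$$d=w-\sum_{i=1}^t\chi^{Z_i}$$
satisfies $\|d\|_\infty\le b(G)$. The integral vector $d$ has an even sum at every vertex. Thus the edges on which it is odd form a cycle $Z_0$. Write $d=\chi^{Z_0}+2z$. Then $z$ is integral and
$$\|z\|_\infty\le q,\qquad\text{where } q=\left\lceil\frac{b(G)+1}{2}\right\rceil.$$

On a 2-edge-cut, $w$ is constant by admissibility, and so is the characteristic vector of every cycle. Hence $z$ satisfies the hypothesis of Lemma 4.2. Moreover, $c\ge34q$ and
$$w+c\mathbf 1=\sum_{i=0}^t\chi^{Z_i}+(34q\mathbf 1+2z)+(c-34q)\mathbf 1.$$
Cover the second term using Lemma 4.2, and the third using Theorem 2.3. The total number of cycles is at most
$$t+1+144q+4(c-34q)\le t+5c.$$
The bound on $a(G)$ now follows from Theorem 3.3. $\square$

Nothing needs to be added to a weighting that is far enough from equality in the cut condition.

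**Corollary 4.4.** There is an absolute constant $C$ with the following property. Let $0<\varepsilon<1$, and let $w$ be a positive weighting such that
$$w(e)\le(1-\varepsilon)\,w(D-e)$$
for every edge-cut $D$ and every $e\in D$.

1. If $w$ is Eulerian and all its values are at least $C\varepsilon^{-1}\ln^3m$, then $w$ has a faithful cover.
2. For every even $k\ge C\varepsilon^{-1}\ln^3m$, the weighting $kw$ has a faithful cover.

*Proof.* The hypothesis implies that $G$ is bridgeless. By Theorem 4.3, we can choose $C$ so that $c=a(G)\le C\ln^3m$. In the first statement, $w'=w-c\mathbf 1$ is Eulerian and $w'\ge(1-\varepsilon)w$. Therefore
$$w'(D-e)\ge w(e)\ge w'(e).$$
So $w'$ is admissible, and $w=w'+c\mathbf 1$ has a faithful cover. The second statement is the first applied to $kw$. $\square$

## 5. Perfect matchings in $kG$

The Berge–Fulkerson Conjecture says that $2G$ is Class I for every bridgeless cubic graph $G$, and Seymour [20] extended it to $r$-graphs. Applying Corollary 3.4 to $kG$ with $T=V(G)$ gives $T$-joins, but these need not be perfect matchings. For constant weights, a different argument keeps perfect matchings and has a smaller error.

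As in Kaiser, Král' and Norine [11] and Mazák [14], we choose each matching from a distribution biased against the earlier ones. The bias is proportional to the accumulated error, an idea used in the self-balancing walk of Alweiss, Liu and Sawhney [3].

**Theorem 5.1.** Let $G$ be an $r$-graph with $r\ge3$, and put $R=\frac14r(r+2)\ln(rn)$. There is a sequence $M_1,M_2,\dots$ of perfect matchings such that, for every $t$,
$$\Big\|\chi^{M_1}+\dots+\chi^{M_t}-\frac tr\mathbf 1\Big\|_\infty\le R.$$

*Proof.* Let $\mathcal Z$ be the space of vectors on $E(G)$ that sum to zero on every odd cut of size $r$. These cuts include those around single vertices. Put $\rho=2/(r(r+2))$. Since $2m=rn$, we have $R=\ln(2m)/(2\rho)$.

Suppose that $z\in\mathcal Z$ and $\|z\|_\infty\le\rho$. All entries of $x=\frac1r\mathbf 1+z$ are at least $1/(r+2)$. By parity, every odd cut has size $r$ or at least $r+2$. By Theorem 2.2, there is a random perfect matching $M$ with $\mathbb E\chi^M=x$. An odd cut of size $r$ has $x$-weight 1 and meets every perfect matching, so it meets $M$ exactly once. Thus $\chi^M-\frac1r\mathbf 1\in\mathcal Z$.

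Define
$$\Psi(d)=\frac1{2m}\sum_{e\in E(G)}\big(\exp(4\rho d_e)+\exp(-4\rho d_e)\big).$$
If $\Psi(d)\le2m$, then $\exp(4\rho|d_e|)\le(2m)^2$ for all $e$, and so $\|d\|_\infty\le R$. We choose the matchings inductively, maintaining $d\in\mathcal Z$ and $\Psi(d)\le2m$ for the error
$$d=\sum_{i\le t}\Big(\chi^{M_i}-\frac1r\mathbf 1\Big).$$
Both conditions hold for $t=0$.

Put $\kappa=\rho/R\in(0,1)$, and take $M$ as above for $z=-\kappa d$. Appending $M$ gives the error
$$d'=(1-\kappa)d+(\chi^M-x)\in\mathcal Z.$$
Each coordinate $\xi$ of $\chi^M-x$ has mean zero and lies in an interval of length one. Hoeffding's lemma gives $\mathbb E\exp(\pm4\rho\xi)\le\exp(2\rho^2)$. By the concavity of $s\mapsto s^{1-\kappa}$,
$$\mathbb E\,\Psi(d')\le\exp(2\rho^2)\,\Psi(d)^{1-\kappa}\le\exp(2\rho^2)(2m)^{1-\kappa}=2m,$$
where we used $\kappa\ln(2m)=2\rho^2$. Some outcome $M$ therefore has $\Psi(d')\le2m$, and we take it as $M_{t+1}$. $\square$

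**Corollary 5.2.** Let $G$ and $R$ be as in Theorem 5.1. For every $k\ge1$, the multigraph $kG$ has at least $r(k-\lceil R\rceil)$ pairwise disjoint perfect matchings, and is covered by $r(k+\lceil R\rceil)$ perfect matchings.

*Proof.* If $k\ge\lceil R\rceil$, the first $r(k-\lceil R\rceil)$ matchings of the sequence use each edge at most $k$ times. The first $r(k+\lceil R\rceil)$ use each edge at least $k$ times. In both cases, distribute these uses as evenly as possible among the $k$ parallel copies. $\square$

Steffen's question asks for $t$ 2-factors whose addition to a cubic graph yields $2t+3$ disjoint perfect matchings. We obtain all but logarithmically many of them.

**Corollary 5.3.** Let $G$ be a bridgeless cubic graph. For every $t\ge0$, there are $t$ 2-factors whose addition to $G$ gives a multigraph with at least
$$2t+3-3\left\lceil\tfrac{15}4\ln(3n)\right\rceil$$
pairwise disjoint perfect matchings.

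*Proof.* We may assume that this number is positive. Apply Corollary 5.2 with $k=t+1$, and delete $t$ of the disjoint perfect matchings from $(t+1)G$. What remains is $G$ together with their $t$ complementary 2-factors. $\square$

## 6. Final remarks and related problems

The following table compares the additive errors proved above with those that the conjectures would give.

| Quantity | Proved here | Implied by the conjectures |
|---|---|---|
| $a(G)$ | $O(\log^3m)$ | at most 2 |
| Excess over integral capacities in a packing of $\tau$ $T$-joins | $O(\log^3m)$ | at most 3 |
| Perfect matchings beyond $3k$ needed to cover $kG$, for $G$ cubic | $O(\log n)$ | at most 3 |

Some error is unavoidable, however large the weights are. Let $M$ be a perfect matching of the Petersen graph. Every circuit in a faithful cover of $k(\mathbf 1+\chi^M)$ must be $M$-alternating, and so contains exactly four edges of $M$. As $M$ has total weight $10k$, there is no such cover for odd $k$.

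None of the conjectures discussed in this paper is settled by our results. The next natural step is to remove the dependence on the size of the graph.

**Problem 6.1.** Are $a(G)$ and $b(G)$ bounded by absolute constants?

By Theorem 4.3, it suffices to bound $b(G)$.

The correction in Lemma 4.2 adds weight to every edge, and so destroys equality in the cut condition. For this reason it gives no exact cover of $k(\mathbf 1+\chi^M)$. A corresponding correction using only perfect matchings could be combined with Theorem 5.1 to attack the following.

**Problem 6.2.** Does every bridgeless cubic graph $G$ admit a positive integer $k$, bounded by a polynomial in $\log n$, such that $kG$ is Class I?

By complementation, such a colouring is a list of $3k$ cycles covering every edge exactly $2k$ times. Exact covers with a few more cycles go back to Bermond, Jackson and Jaeger [4], who covered every edge four times by seven cycles. Theorem 4.3 with constant weights, together with Theorem 2.3 for small $k$, shows that $3k+O(\log^3m)$ cycles suffice for every $k$ and every bridgeless graph.
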